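\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\title{Exact reconstruction of stable f(R) gravity from the holographic principle at all redshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent The reconstruction of $f(R)$ gravity from the holographic density $3(\alpha H^2+\beta\dot H)$ is solved for the whole expansion history, with dust and radiation and without approximations. A Lagrangian with $f_R>0$ and $f_{RR}>0$ exists if and only if $\alpha\ge1$. For $\alpha>1$ exactly one such Lagrangian has an Einstein limit at high curvature, and for dust it is given in closed form. In this theory every expanding homogeneous universe with non-positive spatial curvature and comoving dust and radiation is free of future singularities and tends to the holographic power law. For $\alpha<1$ no Lagrangian, stable or not, reproduces the history across the minimum of the curvature. The same existence criterion holds for the event horizon cut-off, with the threshold at $c=1$.
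\end{abstract}

\section{Introduction}
\noindent The distances to type Ia supernovae \cite{sn} and the spectrum of the microwave background \cite{planck} point to an accelerating universe, and the source of the acceleration has not been identified. The $f(R)$ theories attribute it to a non-linear dependence of the gravitational Lagrangian on the curvature (see the reviews \cite{reviews}). We call such a theory stable when $f_R>0$, which excludes ghosts, and $f_{RR}>0$, which excludes the Dolgov--Kawasaki instability \cite{dk}. The problem of finding $f$ from a given expansion history was developed in \cite{cardone,nojiri}, and for realistic histories it is usually solved numerically \cite{song,pogosian}. Hypergeometric solutions are known for the $\Lambda$CDM history \cite{dobado,dunsby,hewang,galanti}. A constant equation of state (EoS) $\omega\ne-1$ was studied numerically in \cite{battye}, where the phantom side is discarded because of instabilities. In \cite{ceron} it was argued, with a numerical example, that a history in which $R$ has an extremum cannot be reproduced. Estimates of how close to $-1$ the EoS must be to pass the local tests were given in \cite{brax,ceron}.\\
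The holographic approach ties the dark energy density to an infrared cut-off. This has been taken as the future event horizon \cite{li}, the Ricci scale \cite{gao}, or the combination $\alpha H^2+\beta\dot H$ proposed by Granda and Oliveros \cite{go}. For the last choice Granda \cite{granda} obtained an $f(R)$ model valid at low redshift, replacing the expansion history by a power law. Power laws were also used for other cut-offs in \cite{karami}. With matter kept in the history, the three cut-offs were treated numerically in \cite{wu}, \cite{feng} and \cite{sharif} respectively. Elementary solutions with the holographic density as the only source were found in \cite{granda18}, and in the recent work \cite{maity} the stability conditions are examined on plots for chosen parameters. These works do not determine for which parameters a stable Lagrangian exists over the whole history, whether it is unique, or whether its other solutions approach the holographic one.\\
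In this work the three questions are answered. A maximum principle gives all the stable Lagrangians in the non-phantom range. For dust, the one with an Einstein limit is expressed by a Meijer function, which also gives a closed solution for the $\omega$CDM history with $-1<\omega<-1/3$. In the phantom range we prove, for the holographic models, the obstruction proposed in \cite{ceron}. Finally, the power law that is the input of \cite{granda} is shown to be a global attractor of the reconstructed theory.

\section{The holographic model}
We set $M_p=1$ and take a flat FRW background with the holographic density \cite{go}
\be
\rho_\Lambda=3\left(\alpha H^2+\beta\dot H\right),
\ee
which contains the Ricci model as the case $\alpha=2\beta$. The matter density $\rho=\rho_m+\rho_r$ consists of separately conserved dust and radiation, with $\Omega_{m0}>0$ and $\Omega_{r0}\ge0$. A prime will denote the derivative with respect to $x=\ln a$. The Friedmann equation $3H^2=\rho+\rho_\Lambda$ is linear in $H^2$ and gives
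\be\label{H}
H^2=E_m+E_r+E_h,\qquad E_m=Ae^{-3x},\quad E_r=Ce^{-4x},\quad E_h=Be^{-sx},
\ee
where $A=H_0^2\Omega_{m0}/\mu$, $C=H_0^2\Omega_{r0}/\nu$, $B=H_0^2-A-C$ and
\be
s=\frac{2(\alpha-1)}{\beta},\qquad \mu=\frac{\beta}{2}(3-s),\qquad \nu=\frac{\beta}{2}(4-s).
\ee
Throughout the paper we assume
\be\label{range}
\beta>0,\qquad \alpha<1+\beta,\qquad B>0,
\ee
which is the range where a matter era is followed by lasting acceleration. Then $s<2$ and $\nu>\mu>0$. The late time EoS is $\omega_\Lambda=-1+s/3$, of quintessence type for $\alpha>1$ and phantom for $\alpha<1$. For $\Omega_{r0}=0$ and $\alpha=3\beta/2$ one has $\mu=1$, and (\ref{H}) is the $\omega$CDM history.

The reconstruction will depend on the functions
\be
\epsilon=-\frac{H'}{H},\qquad R=6H^2(2-\epsilon),\qquad N=\rho_m+\frac43\rho_r,\qquad \Psi=\frac{N}{2\epsilon H^2}.
\ee
From (\ref{H}) we find
\be\label{R}
R=3E_m+3(4-s)E_h,\qquad \Psi=\frac{3\mu E_m+4\nu E_r}{3E_m+4E_r+sE_h},
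\ee
\be
\Psi'=-\frac{12(\nu-\mu)E_mE_r+sE_h\left[3(3-s)\mu E_m+4(4-s)\nu E_r\right]}{(3E_m+4E_r+sE_h)^2}.
\ee
These expressions have the following properties.

\medskip
\noindent(a) As $x\to-\infty$, $R\simeq{\rm const}\cdot e^{-3x}$, and $\epsilon$, $\Psi$ approach limits $\epsilon_-$, $\Psi_->0$ exponentially fast. Here $(\epsilon_-,\Psi_-)=(2,\nu)$ with radiation and $(3/2,\mu)$ without it.

\smallskip
\noindent(b) For $\alpha\ge1$, the inequalities $\epsilon>0$, $R'<0$, $\Psi>0$ and $\Psi'\le0$ hold for all $x$. The function $\Psi$ is constant only when $\alpha=1$ and $\Omega_{r0}=0$.

\smallskip
\noindent(c) For $\alpha<1$, $H$ is analytic in $x$ and $R$ has a single critical point $x_*$, which is a non-degenerate minimum. As $x\to+\infty$, $N/H^2\to0$ and $\epsilon\to-\delta$ with $\delta>0$. Here $\delta=-s/2$.

\medskip
The event horizon model \cite{li}, with $\rho_\Lambda=3c^2/L^2$ and dust, has the same three properties, with $c$ in place of $\alpha$. In this model $y=\sqrt{\Omega_\Lambda}$ grows from $0$ to $1$, and
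\be
y'=\frac y2(1-y^2)\left(1+\frac{2y}{c}\right),\qquad 2\epsilon=3-y^2-\frac{2y^3}{c},\qquad N=3H^2(1-y^2).
\ee
It follows that
\be
\frac1\Psi=1+\frac23\,\frac{y^2}{1+y}\,\frac{1-y/c}{1-y},
\ee
\be
\frac{R'}{3H^2}=D(y)\equiv-3-y^2+\frac{y^3}{c}(1-y^2)+\frac{2y^4}{c^2}(3-y^2).
\ee
Since $y\simeq{\rm const}\cdot e^{x/2}$ at early times, (a) holds with $(\epsilon_-,\Psi_-)=(3/2,1)$. For $c\ge1$ the function $1/\Psi$ is positive and increasing, and
\[
D\le D|_{c=1}=-(1-y^2)(3+4y^2-y^3-2y^4)<0,
\]
which gives (b). For $c<1$ we have $D(0)<0<D(1)$ and
\[
y\frac{dD}{dy}-\frac D2=\frac32(1-y^2)+\frac{y^3}{2c}(5-9y^2)+\frac{y^4}{c^2}(21-11y^2)>0,
\]
because the second term is at least $-2y^5/c$ and the third is at least $10y^4/c^2$. Thus $D$ has a single zero, which is simple, and (c) holds with $\delta=1/c-1$.

\section{Reconstruction of f(R) at all redshifts}
For the action
\be
S=\int d^4x\sqrt{-g}\left[\frac12f(R)+{\cal L}_m\right]
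\ee
the modified Friedmann equation can be written as
\be\label{F}
f(R)=R\Phi-6H^2(\Phi+\Phi')+2\rho,\qquad \Phi(x)=f_R(R(x)).
\ee
The remaining field equations follow from this one and the conservation of matter. As in \cite{wu,feng}, we say that $f$ reconstructs the holographic model on an interval of $x$ if (\ref{F}) holds there with the holographic $H(x)$ and the same matter. We only require $f$ and $\Phi$ to be of class $C^1$. Eq. (\ref{F}) then shows that $\Phi$ is $C^2$, and its derivative gives
\be\label{L}
L\Phi\equiv H^2\left[\Phi''-(1+\epsilon)\Phi'-2\epsilon\Phi\right]=-N .
\ee
Conversely, if $R'\ne0$, each solution of (\ref{L}) defines through (\ref{F}) a function $f$ with $f_R=\Phi$ and $f_{RR}=\Phi'/R'$. In the case (b), therefore, the stable reconstructions are the solutions with $\Phi>0$ and $\Phi'<0$.

We will use a standard result of asymptotic integration (\cite{cl}, Ch. 3, Theorem 8.1). If the coefficients of a linear homogeneous equation approach constants exponentially fast, and the limiting characteristic roots are real and distinct, then there is a basis of solutions asymptotic, together with their derivatives, to the corresponding exponentials. By (a), the roots for (\ref{L}) at $x\to-\infty$ are $r_+=4$, $r_-=-1$ with radiation, and $r_\pm=p_\pm\equiv(5\pm\sqrt{73})/4$ without it. Variation of constants gives a particular solution that tends to $\Psi_-$. Hence, for any value of $\alpha$, every solution obeys the alternative
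\be\label{past}
\Phi\to\Psi_-\qquad\mbox{or}\qquad \Phi\simeq{\rm const}\cdot e^{r_-x}\qquad(x\to-\infty)
\ee
with a non-zero constant. For the homogeneous equation the same holds with $\Psi_-$ replaced by $0$.

For the rest of this section we assume (b). The function $J=e^{-x}H$ decreases to zero, and (\ref{L}) takes the form
\be\label{SL}
(J\Phi')'=2\epsilon J(\Phi-\Psi).
\ee
Consider first a non-zero solution of $Lv=0$. It satisfies
\be\label{uu}
(Jvv')'=J\left(v'^2+2\epsilon v^2\right)>0 .
\ee
So $vv'$ vanishes at most once. Moreover, if $vv'\ge0$ at some point, then $(v^2)'\ge{\rm const}/J$ at later times with a positive constant, and $|v|\to\infty$ as $x\to+\infty$. If $v$ were bounded on the whole line, it would tend to $0$ in the past, so $vv'$ would be positive somewhere, which is a contradiction. Thus (\ref{L}) has at most one bounded solution.

There is, however, a homogeneous solution that is bounded in the future. By (\ref{uu}), the solution with $v(0)=1$ and $v'(n)=0$ is positive and decreasing for $x<n$. These solutions are uniformly bounded on $[0,1]$ and belong to a two-dimensional space, so a subsequence converges as $n\to\infty$. The limit $u$ has $u(0)=1$ and $uu'\le0$, and (\ref{uu}) makes the inequality strict. Hence $u>0$ and $u'<0$ everywhere, and $u\simeq{\rm const}\cdot e^{r_-x}$ in the past. Any homogeneous solution $v$ bounded in the future is a multiple of $u$, since $v-v(0)u$ vanishes at $x=0$ and would otherwise be unbounded.

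To construct the bounded solution, let $\Phi^{(n)}$ solve (\ref{L}) on $[-n,n]$ with zero derivative at both ends. It exists and is unique, because by (\ref{uu}) the homogeneous boundary problem has only the zero solution. At its maximum, even at an end point, the first derivative vanishes and the second is non-positive, so (\ref{SL}) gives $\Phi^{(n)}\le\Psi$ there. The same argument at the minimum leads to
\be
\inf\Psi\le\Phi^{(n)}\le\Psi_- .
\ee
Dividing (\ref{SL}) by $2\epsilon J$ and differentiating, we find that $\Pi=J\Phi'$ obeys, for any solution $\Phi$,
\be\label{Pi}
\left(\frac{\Pi'}{2\epsilon J}\right)'-\frac{\Pi}{J}=-\Psi'\ge0 .
\ee
This excludes a positive interior maximum of $\Pi$. For $\Phi^{(n)}$ the function $\Pi$ vanishes at the ends, so $\Phi^{(n)}$ is non-increasing. A subsequence again converges, to a solution $\Phi_0$ on the whole line with $0\le\Phi_0\le\Psi_-$ and $\Phi_0'\le0$. If $\Phi_0'$ vanished at a point, the strong maximum principle \cite{pw} applied to (\ref{Pi}) would give $\Pi\equiv0$, and $\Psi=\Phi_0$ would be constant. For non-constant $\Psi$ we therefore have
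\be\label{bounds}
0<\Phi_0<\Psi_-,\qquad \Phi_0'<0,\qquad \Phi_0\to\Psi_-\quad(x\to-\infty).
\ee
Finally, a positive decreasing solution is bounded in the future, so it differs from $\Phi_0$ by a multiple of $u$. Positivity in the past requires the multiple to be non-negative. Calling $f_\kappa$ the Lagrangian (\ref{F}) that corresponds to $\Phi_0+\kappa u$, we have proved the following.

\medskip
\noindent{\it {\bf I.} For $\alpha\ge1$, and for $c\ge1$ in the event horizon model, the stable reconstructions of the whole history are exactly the Lagrangians $f_\kappa$ with $\kappa\ge0$. The only exception is $\alpha=1$, $\Omega_{r0}=0$, where $f_0$ is linear and strict stability needs $\kappa>0$. The Lagrangian $f_0$ is the only reconstruction with bounded $f_R$, and it has the Einstein limit $f_R\to\Psi_-$ as $R\to\infty$. The others grow like $R^{1-r_-/3}$.}

\medskip
\noindent The proof used only (a) and (b), so it applies to any other history with these properties. Note that the conditions $f_R=1$, $f_{RR}=0$ at $z=0$, imposed in \cite{granda,feng}, do not select a member of this family. They give $\Phi''(0)=2\epsilon(0)[1-\Psi(0)]$, so that $f_{RR}$ changes sign at the present curvature unless $\Psi(0)=1$.

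For dust and $\alpha>1$ the function $\Phi_0$ can be found explicitly. Let $\gamma=3-s$ and $\xi=E_h/E_m=(B/A)e^{\gamma x}$. Dividing (\ref{L}) by $E_m$ we obtain
\be\label{hyp}
\left[P(\partial_x)+\xi\,Q(\partial_x)\right]\Phi=-3\mu,
\ee
\be
P(r)=r^2-\tfrac52r-3,\qquad Q(r)=r^2-\left(1+\tfrac s2\right)r-s .
\ee
The roots of $P$ are $p_\pm$, and those of $Q$ are $q_\pm=(2+s\pm\sqrt{s^2+20s+4})/4$. For $0<s<2$ we have
\[
Q(p_-)=\gamma\left(1+\tfrac12p_-\right)>0,\qquad Q\left(s+\tfrac12\right)=\tfrac14(2s^2-5s-1)<0 .
\]
Therefore
\be\label{order}
-\gamma<-1<p_-<q_-<0,\qquad \gamma+q_+>\tfrac72>p_+>\gamma ,
\ee
and the four numbers
\be
k_1=-\frac{q_-}{\gamma},\quad l_1=1+\frac{q_--p_-}{\gamma},\quad k_2=\frac{p_+}{\gamma},\quad l_2=1+\frac{q_+-p_+}{\gamma}
\ee
are positive, with $k_2>1$. Let $\langle\cdot\rangle$ be the average over $0<v,w<1$ with the normalized weight proportional to $v^{k_1-1}(1-v)^{l_1-1}w^{k_2-1}(1-w)^{l_2-1}$. The moments
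\be
M(\zeta)=\left\langle(v/w)^\zeta\right\rangle=K\,\frac{\Gamma(k_1+\zeta)\,\Gamma(k_2-\zeta)}{\Gamma(k_1+l_1+\zeta)\,\Gamma(k_2+l_2-\zeta)},
\ee
where $K=\Gamma(k_1+l_1)\Gamma(k_2+l_2)/[\Gamma(k_1)\Gamma(k_2)]$, are holomorphic for $-k_1<{\rm Re}\,\zeta<k_2$ and bounded on closed substrips. The recurrence of the Gamma function gives
\be\label{rec}
P(\gamma\zeta)M(\zeta)=Q(\gamma\zeta-\gamma)M(\zeta-1).
\ee
The Mellin representation of $1/(1+\xi v/w)$ shows that, for $0<\eta<\min(1,k_1)$,
\be\label{MB}
\mu\left\langle\frac{w}{w+\xi v}\right\rangle=\frac{\mu}{2\pi i}\int_{{\rm Re}\,\zeta=-\eta}\frac{-\pi}{\sin\pi\zeta}\,M(\zeta)\,\xi^\zeta\,d\zeta .
\ee
The integrand decays exponentially, so the operator in (\ref{hyp}) can be applied under the integral, with $\partial_x\to\gamma\zeta$. In the term containing $Q$ we shift $\zeta\to\zeta-1$ and use (\ref{rec}). The result is the integral of $-\mu\pi P(\gamma\zeta)M(\zeta)\xi^\zeta/(2\pi i\sin\pi\zeta)$ along ${\rm Re}\,\zeta=-\eta$, minus the same integral along ${\rm Re}\,\zeta=1-\eta$. The only pole between the two lines is $\zeta=0$, and it contributes $\mu P(0)=-3\mu$. So (\ref{MB}) solves (\ref{hyp}), and being bounded it is $\Phi_0$.

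\medskip
\noindent{\it {\bf II.} For dust and $\alpha>1$, the stable Lagrangian with an Einstein limit is given for all $R>0$, in terms of the parameter $\xi>0$, by}
\be\label{closed}
\begin{aligned}
\Phi_0&=\mu\left\langle\frac{w}{w+\xi v}\right\rangle
=\mu K\,G^{2,2}_{3,3}\left(\xi\,\left|\begin{matrix}0,\ 1+q_-/\gamma,\ 1+q_+/\gamma\\ 0,\ p_+/\gamma,\ p_-/\gamma\end{matrix}\right.\right),\\
R&=3E_m\left[1+(4-s)\xi\right],\qquad E_m=A\left(\frac{B}{A\xi}\right)^{3/\gamma},\\
f_0&=3E_m\left[2\mu-\big(1-(2-s)\xi\big)\Phi_0-2\gamma\,\xi(1+\xi)\frac{d\Phi_0}{d\xi}\right].
\end{aligned}
\ee
Here $G$ is the Meijer function. The average displays both stability conditions, since it is positive and decreasing in $\xi$. Using $M(1)=-s/P(\gamma)$, the behavior at high curvature is
\be
f_0\simeq\mu\left[R-\frac{18B}{6+5\gamma-2\gamma^2}\left(\frac{R}{3A}\right)^{s/3}\right],
\ee
which becomes the Einstein Lagrangian with a cosmological constant as $\alpha\to1$.

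\section{The phantom phase}
We now assume (c). An extremum of $R$ is not by itself an obstruction, since $f(R)$ theories have solutions in which $R$ oscillates. The argument of \cite{ceron} must therefore be completed by showing that no choice of the two constants of integration makes the two branches agree.

Suppose that $f$ reconstructs the history on an open interval containing $x_*$. The coefficients of (\ref{L}) are analytic and $H>0$, so $\Phi$ extends to an analytic solution on the whole line. By (a) and (c), $R\to\infty$ at both ends, and $R-R(x_*)=h(x)^2$ with $h$ an analytic bijection of the real line and $h'>0$. The map $\sigma(x)=h^{-1}(-h(x))$ is analytic and exchanges the two epochs of equal curvature. Since $\Phi=f_R(R)$ near $x_*$, the identity
\be
\Phi(\sigma(x))=\Phi(x)
\ee
holds near $x_*$, and by analyticity it holds everywhere. The behavior (\ref{past}) is thus transferred to the future. In terms of the curvature it says that $\Phi\to\Psi_->0$ or $|\Phi|\simeq{\rm const}\cdot R^{-r_-/3}$, with $-r_-\le1$. In the future $\ln R=(2\delta+o(1))x$, so for large $x$
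\be\label{two}
0<{\rm const}\le|\Phi|\le e^{(2\delta/3+o(1))x}.
\ee
On the other hand, by (\ref{L}) the function $\chi=\Phi'/\Phi$ obeys
\be
\chi'=-\chi^2+(1+\epsilon)\chi+2\epsilon-\frac{N}{H^2\Phi},
\ee
where the last term tends to zero by (c) and (\ref{two}). On the interval $-1\le\chi\le\delta$ the right hand side converges uniformly to $-\chi^2+(1-\delta)\chi-2\delta$, which is at most $-\delta$ there. At late times, then, $\chi$ can cross this interval only downwards and cannot remain in it. Either $\chi>\delta$ for all large $x$, which contradicts the upper bound in (\ref{two}), or $\chi<-1$ for all large $x$, which contradicts the lower bound.

\medskip
\noindent{\it {\bf III.} For $\alpha<1$, and for $c<1$ in the event horizon model, no function $f(R)$ reconstructs the history on any open interval containing the minimum of $R$. Together with {\bf I}, a stable reconstruction of the whole history exists if and only if $\alpha\ge1$ (respectively $c\ge1$).}

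\medskip
\noindent From (\ref{R}), the minimum occurs at
\be
(1+z_*)^{3-s}=\frac{|s|(4-s)B}{3A}.
\ee
For the best fit values $\alpha\simeq0.85$, $\beta\simeq0.48$, $\Omega_{m0}\simeq0.27$ of \cite{wangxu} this gives $z_*\simeq0.23$, inside the range of the supernova data. The phantom Lagrangians of \cite{granda} escape the obstruction because a pure power law has no minimum of $R$.

\section{Late time behavior of the reconstructed model}
So far the holographic history is only one solution of the reconstructed theory. We now fix the Lagrangian $f=f_0$ obtained from (\ref{H}), with or without radiation, for $0<s<2$, and study its other solutions. We first need the shape of the scalaron potential.

For any function $g$, Eq. (\ref{L}) gives
\be\label{W}
\left[J(g\Phi_0'-\Phi_0g')\right]'=-\frac{J}{H^2}\left(gN+\Phi_0Lg\right).
\ee
Suppose that $g>0$, that $gN+\Phi_0Lg>0$, and that the bracket on the left tends to zero as $x\to+\infty$. Then the bracket is positive, and $\Phi_0/g$ is increasing.

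As $x\to+\infty$ the characteristic roots of (\ref{L}) are $q_\pm$, so $u\simeq{\rm const}\cdot e^{q_-x}$. The source $N/H^2$ is $O(e^{-\gamma x})$, and $-\gamma<q_-$ by (\ref{order}). Variation of constants then shows that $e^{-q_-x}\Phi_0$ tends to a finite limit, and that $e^{-q_-x}\Phi_0'$ tends to $q_-$ times this limit. The limit is positive, by (\ref{W}) with $g=u$. Consequently
\be\label{m0}
m\equiv\frac{Rf_{RR}}{f_R}=\frac{\Phi_0'/\Phi_0}{R'/R}\ \to\ -\frac{q_-}{s}=\frac{1}{q_+}\qquad(R\to0).
\ee
Also $f\to0$ in this limit, by (\ref{F}). Thus $f\simeq{\rm const}\cdot R^{1+1/q_+}$ at low curvature. This exponent is not among those of \cite{granda}, where the term $2(1+z)H^2d\Phi/dz$ is missing from Eq. (3.13).

Next we take $g=R$. From (\ref{H}) and (\ref{R}),
\be
\begin{aligned}
\tfrac13LR={}&\tfrac{27}{2}E_m^2+14E_mE_r+s\left(\tfrac{27}{2}+\tfrac32s-s^2\right)E_mE_h\\
&+\tfrac32s^2(4-s)E_h^2+(4-s)(s^2+3s-4)E_hE_r .
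\end{aligned}
\ee
Hence $LR>-12(4-s)E_hE_r$, while $RN\ge12\nu(4-s)E_hE_r$. Since $0<\Phi_0<\nu$, we get $RN+\Phi_0LR>0$, and (\ref{W}) gives $\Phi_0'/\Phi_0>R'/R$. This means that $0<m<1$ for all $R>0$.

We now regard $\Phi=f_R\in(0,\Psi_-)$ as the independent variable and define
\be
U=R\Phi-f=\int_0^\Phi R\,d\Phi,\qquad V=\frac{U}{2\Phi^2},\qquad \lambda=\frac{d\ln V}{d\ln\Phi}=\frac{2f-R\Phi}{U}.
\ee
The numerator $2f-R\Phi$ vanishes at $R=0$, and its derivative with respect to $R$ is $\Phi(1-m)>0$. So $\lambda>0$ everywhere, and the theory has no de Sitter solution. By (\ref{m0}) and l'H\^opital's rule,
\be\label{b}
\lambda\to q_+-1\equiv3b\qquad(\Phi\to0),\qquad 0<b<1/\sqrt3 ,
\ee
since $q_+$ increases from $1$ to $1+\sqrt3$ as $s$ goes from $0$ to $2$.

At the other end, (\ref{R}) gives $\Psi_--\Psi\simeq{\rm const}\cdot e^{jx}$ as $x\to-\infty$, with $j=1$ with radiation and $j=\gamma$ without it. As $0<j<3<r_+$, variation of constants gives $\Psi_--\Phi_0\simeq{\rm const}\cdot e^{jx}$ with a non-zero constant. Since $R$ increases with $\Phi$, for every $x$ we have $\sup U\ge R(x)[\Psi_--\Phi_0(x)]$, and the right hand side diverges in the past. We conclude that $V$ increases from $0$ to $\infty$ on $0<\Phi<\Psi_-$. The point $R=\infty$, which is easily reached in many $f(R)$ models of dark energy \cite{frolov}, lies here behind an infinite barrier.

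Consider now any spatially homogeneous solution with spatial curvature ${}^3R\le0$ and arbitrary non-negative amounts of comoving dust and radiation. This covers flat and open FRW and all the Bianchi types except IX \cite{wald}. From here on $a$, $H$ and $\Phi$ refer to this solution. In the Einstein frame $\tilde g=\Phi g$, the field $\phi=\sqrt{3/2}\,\ln\Phi$ has the potential $V$, and \cite{reviews,wald}
\be
\begin{aligned}
&3\tilde H^2=\tfrac12\dot\phi^2+V+\tilde\rho_m+\tilde\rho_r+\tilde\sigma^2-\tfrac12{}^3\tilde R,\\
&\dot{\tilde H}=-\tfrac12\dot\phi^2-\tfrac12\tilde\rho_m-\tfrac23\tilde\rho_r-\tilde\sigma^2+\tfrac16{}^3\tilde R,\\
&\ddot\phi+3\tilde H\dot\phi+\frac{dV}{d\phi}=\frac{\tilde\rho_m}{\sqrt6}.
\end{aligned}
\ee
Here $\tilde\sigma$ is the shear and the dots refer to the Einstein frame time $\tilde t$. Define
\[
X=\frac{\dot\phi}{\sqrt6\tilde H},\quad Y=\frac{V}{3\tilde H^2},\quad \Sigma^2=\frac{\tilde\sigma^2}{3\tilde H^2},\quad \Omega_k=-\frac{{}^3\tilde R}{6\tilde H^2},\quad \Omega_{m,r}=\frac{\tilde\rho_{m,r}}{3\tilde H^2},
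\]
and $Z=\Sigma^2+\Omega_k+\Omega_m+\Omega_r\ge0$. Then $X^2+Y+Z=1$ with $Y>0$. With $d\tau=\tilde Hd\tilde t$ the equations give
\be\label{sys}
\begin{aligned}
&\frac{d\ln\tilde H}{d\tau}=-\tilde\epsilon,\qquad \tilde\epsilon=3X^2+3\Sigma^2+\Omega_k+\tfrac32\Omega_m+2\Omega_r,\\
&\frac{dX}{d\tau}=(\tilde\epsilon-3)X-\lambda Y+\tfrac12\Omega_m,\qquad \frac{d\ln Y}{d\tau}=2\lambda X+2\tilde\epsilon,\qquad\frac{d\ln\Phi}{d\tau}=2X .
\end{aligned}
\ee
The Hubble rate of the original metric is $H=\sqrt\Phi\,\tilde H(1-X)$, which has the sign of $\tilde H$.

Let the solution be expanding initially. Then $\tilde H$ is non-increasing, and it stays positive because $3\tilde H^2\ge V>0$. The same inequality keeps $\Phi$ below some $\Phi_1<\Psi_-$, so $R$ is bounded. The densities, the shear and $\dot\phi$ are bounded as well. On a finite time interval $\Phi$ therefore stays away from zero, and the spatial metric and its inverse stay bounded. So the solution exists for all later $\tilde t$, and also for all later $t$, since $dt=d\tilde t/\sqrt\Phi$.

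On $(0,\Phi_1]$ we have $\lambda\ge\lambda_1$ for some $\lambda_1>0$, by (\ref{b}). Suppose that $\tilde H$ had a positive limit. Then $\tau\to\infty$ and $\int\tilde\epsilon\,d\tau<\infty$, so the time averages of $X^2$, $|X|$ and $Z$ tend to zero. Since $0\le\tilde\epsilon\le3$,
\[
\frac{dX}{d\tau}\le-\lambda_1(1-X^2-Z)+3|X|+\tfrac12Z,
\]
and $X$ would tend to $-\infty$, which is impossible. Hence $\tilde H\to0$. This forces $\tau\to\infty$, because $\tilde\epsilon\le3$. It also gives $V\to0$, and thus $\Phi\to0$ and $\lambda\to3b$.

To find the limit we use a monotone function of a type familiar from scalar field cosmology (see, e.g., \cite{alho}),
\be
W=\frac{Y}{(1+bX)^2}=\frac{1}{1-b^2}\left[1-\frac{(X+b)^2+(1-b^2)Z}{(1+bX)^2}\right].
\ee
Its maximum $W_*=1/(1-b^2)$ is attained only at $X=-b$, $Z=0$. From (\ref{sys}),
\be\label{lyap}
\begin{aligned}
(1+bX)\frac{d\ln W}{d\tau}={}&6(X+b)^2+6\Sigma^2+2\Omega_k+(3-b)\Omega_m+4\Omega_r-6b^2Z\\
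&+2(\lambda-3b)(X+b-bZ)\\
\ge{}&6(X+b)^2+(2-6b^2)Z-4|\lambda-3b| .
\end{aligned}
\ee
The coefficient of $Z$ is positive by (\ref{b}). Fix $\eta>0$. On the compact set where $0\le W\le W_*-\eta$, the sum of the first two terms in the last line has a positive minimum, while the third term tends to zero. At late times, therefore, $\ln W$ grows at a rate bounded below by a positive constant whenever $W\le W_*-\eta$. As $W>0$, it reaches $W_*-\eta$ and does not fall below it again. Since $\eta$ is arbitrary, $X\to-b$ and $Z\to0$.

It follows from (\ref{sys}) that $\tilde\epsilon\to3b^2$ and $dX/d\tau\to0$. In the original frame $d\ln a/d\tau=1-X\to1+b$ and $d\ln H/d\tau\to-b-3b^2$, so
\be
-\frac{d\ln H}{d\ln a}\ \to\ \frac{b(1+3b)}{1+b}=\frac{q_+(q_+-1)}{q_++2}=\frac s2,
\ee
where the last step is $Q(q_+)=0$. The ratios of the shear to $H$ and of ${}^3R$ to $H^2$ tend to zero with $Z$. We have proved the following.

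\medskip
\noindent{\it {\bf IV.} Let $1<\alpha<1+\beta$. In the theory $f_0$, every initially expanding homogeneous solution with ${}^3R\le0$, and with any amounts of comoving dust and radiation, exists for all later times with bounded $R$. It becomes isotropic and spatially flat, and}
\be
tH\to\frac{\beta}{\alpha-1},\qquad \omega_{\rm eff}=-1-\frac{2}{3H^2}\frac{dH}{dt}\to-1+\frac23\,\frac{\alpha-1}{\beta}.
\ee
The local stability of accelerated power laws in $f(R)$ gravity is known from \cite{amendola}, and the passage to Bianchi models follows the no-hair theorems \cite{wald,kitada}, applied to $f(R)$ gravity in \cite{macnay}. What makes the statement global here is that the reconstructed potential is monotonic and unbounded.

\section{Discussion}
The holographic reconstruction of \cite{granda} has been extended from a low redshift approximation to an exact result for the whole history. In the range (\ref{range}) a stable Lagrangian exists precisely for $\alpha\ge1$. For the Ricci model this means $\beta\ge1/2$, and for the event horizon model the condition is $c\ge1$. For $\alpha>1$ the Einstein limit selects a single Lagrangian, with no constant of integration left to fit. It goes from a linear function of $R$ at high curvature to $R^{1+1/q_+}$ at low curvature, and its expanding homogeneous solutions with ${}^3R\le0$ approach the holographic power law. On the phantom side the correspondence fails at a definite redshift, whatever the choice of $f$.

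Stability does not imply agreement with the local tests, and the closed solution gives a bound on the departure from Einstein gravity. Since $w+\xi v\le1+\xi$, Eq. (\ref{closed}) yields for the dust Lagrangian
\be
1-\frac{f_R(R_0)}{f_R(\infty)}\ \ge\ \frac{B}{H_0^2}\,\langle v\rangle=\frac{B}{H_0^2}\,\frac{|q_-|}{\gamma-p_-}.
\ee
For the values $\alpha=1.1$, $\beta=0.5$ used in \cite{granda}, and $\Omega_{m0}=0.3$, the right hand side is about $0.04$. The screening of the Galaxy requires a variation below about $10^{-6}$ \cite{hu}. With $B\simeq0.7H_0^2$ this translates into $1+\omega_\Lambda\lesssim2\times10^{-6}$, consistent with the estimates of \cite{brax,ceron}. For $\kappa>0$ the variation of $f_R$ is unbounded. Away from $\alpha=1$, then, these Lagrangians describe the holographic expansion exactly but are not suitable for the solar system. The attractor property has been proved only for homogeneous solutions, and its extension to inhomogeneous data remains open.

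\begin{thebibliography}{99}
\bibitem{sn} A.G. Riess et al., Astron. J. \textbf{116}, 1009 (1998); S. Perlmutter et al., Astrophys. J. \textbf{517}, 565 (1999).
\bibitem{planck} Planck Collaboration, Astron. Astrophys. \textbf{641}, A6 (2020).
\bibitem{reviews} T.P. Sotiriou and V. Faraoni, Rev. Mod. Phys. \textbf{82}, 451 (2010); A. De Felice and S. Tsujikawa, Living Rev. Rel. \textbf{13}, 3 (2010).
\bibitem{dk} A.D. Dolgov and M. Kawasaki, Phys. Lett. B \textbf{573}, 1 (2003).
\bibitem{cardone} S. Capozziello, V.F. Cardone and A. Troisi, Phys. Rev. D \textbf{71}, 043503 (2005).
\bibitem{nojiri} S. Nojiri and S.D. Odintsov, Phys. Rev. D \textbf{74}, 086005 (2006), hep-th/0608008.
\bibitem{song} Y.-S. Song, W. Hu and I. Sawicki, Phys. Rev. D \textbf{75}, 044004 (2007).
\bibitem{pogosian} L. Pogosian and A. Silvestri, Phys. Rev. D \textbf{77}, 023503 (2008), arXiv:0709.0296.
\bibitem{dobado} A. de la Cruz-Dombriz and A. Dobado, Phys. Rev. D \textbf{74}, 087501 (2006), gr-qc/0607118.
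\bibitem{dunsby} P.K.S. Dunsby, E. Elizalde, R. Goswami, S. Odintsov and D. S\'aez-G\'omez, Phys. Rev. D \textbf{82}, 023519 (2010), arXiv:1005.2205.
\bibitem{hewang} J.-h. He and B. Wang, Phys. Rev. D \textbf{87}, 023508 (2013), arXiv:1208.1388.
\bibitem{galanti} D. Campanella Galanti and O.F. Piattella, arXiv:2610.30201.
\bibitem{battye} R.A. Battye, B. Bolliet and F. Pace, Phys. Rev. D \textbf{97}, 104070 (2018), arXiv:1712.05976.
\bibitem{ceron} J.J. Ceron-Hurtado, J.-h. He and B. Li, Phys. Rev. D \textbf{94}, 064052 (2016), arXiv:1609.00532.
\bibitem{brax} P. Brax, C. van de Bruck, A.-C. Davis and D.J. Shaw, Phys. Rev. D \textbf{78}, 104021 (2008).
\bibitem{li} M. Li, Phys. Lett. B \textbf{603}, 1 (2004), hep-th/0403127.
\bibitem{gao} C. Gao, F. Wu, X. Chen and Y.-G. Shen, Phys. Rev. D \textbf{79}, 043511 (2009), arXiv:0712.1394.
\bibitem{go} L.N. Granda and A. Oliveros, Phys. Lett. B \textbf{669}, 275 (2008), arXiv:0810.3149.
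\bibitem{granda} L.N. Granda, arXiv:0812.1596.
\bibitem{karami} K. Karami and M.S. Khaledian, JHEP \textbf{03}, 086 (2011), arXiv:1004.1805.
\bibitem{wu} X. Wu and Z.-H. Zhu, Phys. Lett. B \textbf{660}, 293 (2008), arXiv:0712.3603.
\bibitem{feng} C.-J. Feng, Phys. Lett. B \textbf{676}, 168 (2009), arXiv:0812.2067.
\bibitem{sharif} M. Sharif and M. Zubair, arXiv:1402.0431.
\bibitem{granda18} L.N. Granda, arXiv:1811.08986.
\bibitem{maity} A. Jhunjhunwala and S. Maity, arXiv:2607.03308.
\bibitem{cl} E.A. Coddington and N. Levinson, \textit{Theory of Ordinary Differential Equations}, McGraw-Hill (1955).
\bibitem{pw} M.H. Protter and H.F. Weinberger, \textit{Maximum Principles in Differential Equations}, Prentice-Hall (1967), Ch. 1.
\bibitem{wangxu} Y. Wang and L. Xu, Phys. Rev. D \textbf{81}, 083523 (2010), arXiv:1004.3340.
\bibitem{frolov} A.V. Frolov, Phys. Rev. Lett. \textbf{101}, 061103 (2008).
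\bibitem{wald} R.M. Wald, Phys. Rev. D \textbf{28}, 2118 (1983).
\bibitem{alho} A. Alho and C. Uggla, Phys. Rev. D \textbf{92}, 103502 (2015).
\bibitem{amendola} L. Amendola, R. Gannouji, D. Polarski and S. Tsujikawa, Phys. Rev. D \textbf{75}, 083504 (2007), gr-qc/0612180.
\bibitem{kitada} Y. Kitada and K. Maeda, Class. Quant. Grav. \textbf{10}, 703 (1993).
\bibitem{macnay} L. MacNay, arXiv:0810.3558.
\bibitem{hu} W. Hu and I. Sawicki, Phys. Rev. D \textbf{76}, 064004 (2007).
\end{thebibliography}
\end{document}
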